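\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\an}{\mathrm{an}}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{A Lefschetz theorem for tropical Brill-Noether loci}
\author{Claude}
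\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brill-Noether locus of any metric graph carries all the rational homology of the Jacobian in degrees up to the Brill-Noether number $\rho$. As a consequence, every divisor of degree $d$ acquires rank at least $r$ after moving chips along $(r+1)(g-d+r)$ edges, which may be prescribed freely as long as their complement is connected. We deduce Baker's existence conjecture for every finite graph in which deleting one vertex leaves first Betti number at most $\rho$. For an arbitrary graph, we bound the subdivision needed for existence in terms of $(r+1)(g-d+r)$ alone. The same method gives a self-dual, upper semicontinuous invariant of tropical curves that bounds the dimension of algebraic Brill-Noether loci.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a tropical curve of genus $g$, and let $W^r_d(\Gamma)\subseteq\Pic_d(\Gamma)$ consist of the classes of degree $d$ and rank at least $r$. By Riemann-Roch, the only interesting case is $r\geq0$ and $g-d+r\geq0$, which we assume throughout. We write
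\[
c=(r+1)(g-d+r),\qquad \rho=g-c
\]
for the expected codimension and dimension of the locus. Our main result concerns its position inside the real torus $\Pic_d(\Gamma)$.

\begin{theorem*}[\ref{thm:lefschetz}]
For every metric graph $\Gamma$ and every $0\leq k\leq\rho$, the map
\[
H_k(W^r_d(\Gamma),\Q)\longrightarrow H_k(\Pic_d(\Gamma),\Q)
\]
is surjective.
\end{theorem*}

No genericity is required of $\Gamma$. The theorem forces $W^r_d(\Gamma)$ to meet the image of every affine subspace of dimension $c$, so we may choose the subspace in which to look for special divisors. This has consequences for finite graphs. Write $G^{(k)}$ for the graph obtained by dividing every edge of $G$ into $k$ parts, and $b_1$ for the first Betti number.

\begin{theorem*}[\ref{thm:subdivision}, \ref{thm:vertex}]
Let $G$ be a connected loopless graph of genus $g$, and suppose that $\rho\geq0$.
\begin{enumerate}
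\item If $b_1(G-v)\leq\rho$ for some vertex $v$, then $G$ has a divisor of degree $d$ and rank at least $r$.
\item In general, $G^{(k)}$ has such a divisor for some $k\leq c^{c/2}$.
\end{enumerate}
\end{theorem*}

Here $0^0=1$. Baker proved that $W^r_d(\Gamma)$ is non-empty when $\rho\geq0$, and conjectured the same for finite graphs \cite[Conjecture 3.9(1)]{Baker}. The conjecture is known in genus at most five \cite{AR} and for some special families, such as complete graphs and cacti; see the introduction of \cite{Manjunath} for a recent account. It does not follow formally from the metric case, since subdivision can lower the gonality \cite{DSW}. We do not prove the conjecture in full. Part (1) gives the exact conjectured bound, in every rank and however the edges are subdivided, but it needs a vertex of large valence. It gives nothing beyond Riemann-Roch for $2$-connected trivalent graphs.

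Part (2) should be compared with the bound
\[
k\leq g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!}
\]
of Christ and Ma \cite{CM}, which improved a combinatorial bound in \cite{DSW}. Their bound is the better one when $\rho=0$. For fixed $r$ and $g-d+r$, however, it grows factorially with the genus, whereas ours is constant.

The closest predecessor of the main theorem is Shen's Lefschetz theorem for the loci of effective classes \cite{Shen}, which is the case $r=0$. The cycle classes of those loci were computed by Gross and Shokrieh \cite{GS}. For $r>0$ the locus can have larger dimension than expected on an open set of metric graphs \cite{LPP}, so in general it is not the tropicalization of an algebraic locus. We only need it to contain one. The proof combines two known ideas. The first is that a subvariety of an abelian variety whose class is proportional to a power of the polarization is nondegenerate \cite{Ran,Debarre}. The second is Berkovich's method of detecting the topological cohomology of an analytic space inside its \'etale cohomology \cite{BerkovichTate}.

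The main theorem is proved in Section \ref{sec:homology} and applied to finite graphs in Section \ref{sec:finite}. In Section \ref{sec:dimension} we return to the problem that led to the Brill-Noether rank \cite{LPP,Len}, namely finding a well behaved tropical substitute for $\dim W^r_d$. We show that homology provides one, for which both main theorems of \cite{Len} hold, together with Serre duality.

\section{Preliminaries}

This section fixes notation and states the results that we use from the literature. Our conventions for tropical curves are those of \cite{AC,Len}.

\subsection{Tropical curves and their Jacobians}

A tropical curve $\Gamma=(G,w,\ell)$ is a connected graph with positive edge lengths $\ell$ and non-negative integer vertex weights $w$. Its genus is $g=b_1(G)+|w|$, where $|w|=\sum_v w(v)$. When $w=0$ we call $\Gamma$ a metric graph. After subdividing, we may assume that $G$ has no loops. Orient each edge $e$, and denote its tail and head by $e^-$ and $e^+$.

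Let $V=H^1(G,\R)$. For an edge $e$, let $e^*\in V$ be the functional taking a cycle $\gamma$ to its coefficient $\gamma_e$. The period map $\gamma\mapsto\sum_e\ell(e)\gamma_e e^*$ identifies $H_1(G,\R)$ with $V$, and sends $H_1(G,\Z)$ to a lattice $\Lambda$. The Abel-Jacobi theorem \cite{MZ} gives an isomorphism
\[
J(\Gamma)=\Pic_0(\Gamma)\simeq V/\Lambda,
\]
under which $[x-e^-]$ corresponds to $te^*$ when $x$ is the point of $e$ at distance $t$ from $e^-$ along $e$.

Fix a vertex $q$, and identify $\Pic_d(\Gamma)$ with $J(\Gamma)$ by subtracting $dq$. The map $\Gamma\to J(\Gamma)$, $x\mapsto[x-q]$, is an isomorphism on $H_1$. For a subset $W$ of the torus, $\widetilde W$ denotes its preimage in $V$.

\subsection{The Brill-Noether locus}

Let $\Eff_m\subseteq\Pic_m(\Gamma)$ be the set of effective classes. By distributing $m$ points among the edges, we see that it is the image of finitely many polytopes of the form
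\begin{equation}\label{eq:zonotope}
z+\sum_e\,[0,n_e\ell(e)]\,e^*,
\end{equation}
where the $n_e$ are non-negative integers and $z\in V$ represents a divisor supported on the vertices.

For an effective divisor $E$ supported on the vertices, put $E^*=E+\sum_v\min\{E(v),w(v)\}\,v$. By \cite{Luo} and \cite[Section 2.3]{Len},
\begin{equation}\label{eq:intersection}
W^r_d(\Gamma)=\bigcap_E\bigl(\Eff_{d-\deg E^*}+[E^*]\bigr),
\end{equation}
where $E$ runs over the finitely many such divisors of degree $r$. Hence $W^r_d(\Gamma)$ is a compact polyhedron. In particular, it has a finite triangulation by affine simplices and is a deformation retract of a neighbourhood.

\subsection{Curves over valued fields}\label{sec:valued}

Let $K$ be an algebraically closed field, complete for a non-trivial non-Archimedean valuation. Let $X$ be a smooth projective curve over $K$ with Jacobian $J$. Let $\Gamma$ be a skeleton of the Berkovich space $X^{\an}$, weighted by the genera of the residue curves, and let $\tau\colon X^{\an}\to\Gamma$ be the retraction. We regard $X$ and $W^r_d(X)$ as mapping to $J$ by means of a base point in $X(K)$ above $q$. We use the following facts.

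\begin{enumerate}
\item[(F1)] If the value group of $K$ is $\R$, every metric graph of genus $g$ is a skeleton of a curve of genus $g$ over $K$ \cite[Theorem 3.24]{ABBR}.

\item[(F2)] There is a continuous map $\trop\colon J^{\an}\to J(\Gamma)$ which commutes with the two Abel-Jacobi maps and takes $[D]\in J(K)$ to $[\tau_*D]$ \cite{BR}.

\item[(F3)] For every divisor $D$ on $X$ we have $r_X(D)\leq r_\Gamma(\tau_*D)$ \cite{Baker,AC,AB}.

\item[(F4)] Let $p$ be a prime different from the residue characteristic. For a projective $K$-scheme $Y$ there is a ring homomorphism
\[
H^*(|Y^{\an}|,\F_p)\longrightarrow H^*_{\et}(Y^{\an},\F_p)\simeq H^*_{\et}(Y,\F_p),
\]
functorial in $Y$, whose source is the sheaf cohomology of the underlying topological space \cite[Sections 4 and 7]{BerkovichEtale}. It is the edge map of a Leray spectral sequence, and so is injective in degree one.

\item[(F5)] Suppose that $K$ has characteristic zero and $\rho\geq0$, and let $\theta$ be the class of the theta divisor. There is an algebraic cycle $Z$ of dimension $\rho$, supported on $W^r_d(X)$, such that
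\[
\theta^c=\prod_{i=0}^r\frac{(g-d+r+i)!}{i!}\cdot\cl(Z).
\]
This holds whatever the actual dimension of $W^r_d(X)$. The cycle represents the localized degeneracy class of \cite[Theorem 14.4]{Fulton}, and its image in the cohomology of $J$ is computed in \cite[Chapter VII, Section 4]{ACGH}.
\end{enumerate}

We fix a primitive $p$-th root of unity in $K$ and omit Tate twists.

\section{The homology of the Brill-Noether locus}\label{sec:homology}

We begin by transferring cohomology classes from the tropical Jacobian to the algebraic one. The notation is that of Section \ref{sec:valued}, and $t=b_1(G)$. Let
\[
\beta\colon H^*(J(\Gamma),\F_p)\longrightarrow H^*_{\et}(J,\F_p)
\]
be the composition of $\trop^*$ with the map in (F4). Both rings are exterior algebras on their parts of degree one.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}
\item If a class $\alpha$ restricts to zero on $W^r_d(\Gamma)$, then $\beta(\alpha)$ restricts to zero on every closed subvariety of $W^r_d(X)$.
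\item For any basis $\alpha_1,\dots,\alpha_t$ of $H^1(J(\Gamma),\F_p)$, there is a basis $a_1,b_1,\dots,a_g,b_g$ of $H^1_{\et}(J,\F_p)$ such that $a_i=\beta(\alpha_i)$ for $i\leq t$, and $\theta=\sum_{i=1}^g a_ib_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a closed subvariety of $W^r_d(X)$. By (F2) and (F3), $\trop$ maps $Y(K)$ into $W^r_d(\Gamma)$. Since $Y(K)$ is dense in $Y^{\an}$ and $W^r_d(\Gamma)$ is closed, it maps all of $Y^{\an}$ there. By functoriality, $\beta(\alpha)|_Y$ is the image of $\alpha|_{W^r_d(\Gamma)}$ under
\[
H^*(W^r_d(\Gamma),\F_p)\longrightarrow H^*(|Y^{\an}|,\F_p)\longrightarrow H^*_{\et}(Y,\F_p).
\]
This proves (1).

For (2), the Abel-Jacobi maps identify $H^1_{\et}(J,\F_p)$ with $H^1_{\et}(X,\F_p)$, and $H^1(J(\Gamma),\F_p)$ with $H^1(\Gamma,\F_p)$. By (F2), $\beta$ is then given in degree one by the ring homomorphism
\[
H^*(\Gamma,\F_p)\simeq H^*(|X^{\an}|,\F_p)\longrightarrow H^*_{\et}(X,\F_p).
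\]
This map is injective in degree one, so the classes $\beta(\alpha_i)$ are linearly independent. Their cup products on $X$ vanish because $H^2(\Gamma,\F_p)=0$. They therefore extend to a symplectic basis $a_1,b_1,\dots,a_g,b_g$ for the cup product on $X$. The principal polarization is dual to this pairing, so $\theta=\pm\sum a_ib_i$. Changing the signs of the $b_i$ if necessary gives the result.
\end{proof}

For a set $S$ of indices, write $a_S=\prod_{i\in S}a_i$, with the factors in increasing order, and define $\alpha_S$ similarly. Put $\theta_S=\prod_{i\in S}(a_ib_i)$. The classes $a_ib_i$ commute and have square zero, so
\begin{equation}\label{eq:theta}
\theta^m=m!\sum_{|S|=m}\theta_S.
\end{equation}

\begin{theorem}\label{thm:lefschetz}
Let $\Gamma$ be a metric graph. Then $H_k(W^r_d(\Gamma),\Q)\to H_k(\Pic_d(\Gamma),\Q)$ is surjective for every $0\leq k\leq\rho$. In particular, the $k$-th Betti number of $W^r_d(\Gamma)$ is at least $\binom gk$ in this range.
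\end{theorem}

\begin{proof}
Write $W=W^r_d(\Gamma)$. We must show that restriction to $W$ is injective on $H^k(J(\Gamma),\Q)$. If it is not, there is a primitive class in $H^k(J(\Gamma),\Z)$ whose restriction to $W$ has finite order. Choose a prime $p>g$ not dividing this order. Reduction modulo $p$ gives a non-zero class $\alpha\in H^k(J(\Gamma),\F_p)$ that vanishes on $W$.

Let $K$ be the field of Hahn series over $\mathbb C$ with real exponents. By (F1), there is a curve $X$ of genus $g$ over $K$ with skeleton $\Gamma$. Let $Y$ be an irreducible subvariety of $W^r_d(X)$, and let $f\colon Y'\to J$ be a resolution of singularities of $Y$ followed by the inclusion. Lemma \ref{lem:transfer}(1) and the projection formula give
\[
\beta(\alpha)\cdot\cl(Y)=f_*f^*\beta(\alpha)=0.
\]
Applying this to the components of the cycle in (F5), we obtain $\beta(\alpha)\cdot\theta^c=0$.

Choose bases as in Lemma \ref{lem:transfer}(2), where now $t=g$, and write $\alpha=\sum_{|I|=k}\lambda_I\alpha_I$. By \eqref{eq:theta},
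\[
0=\beta(\alpha)\cdot\theta^c=c!\sum_{\substack{|I|=k,\ |S|=c\\ I\cap S=\emptyset}}\lambda_I\,a_I\theta_S.
\]
Up to sign, the products $a_I\theta_S$ are distinct members of the monomial basis: the factors $b_i$ determine $S$, and the remaining factors determine $I$. Since $k+c\leq g$, every $I$ occurs in the sum. As $c!$ is invertible modulo $p$, all the $\lambda_I$ vanish, which is a contradiction.
\end{proof}

We next turn this into a statement about intersections. For subspaces that are rational with respect to the period lattice, this is immediate from the intersection pairing. In general we use an averaging argument.

\begin{proposition}\label{prop:affine}
Let $\Gamma$ be a metric graph and suppose that $\rho\geq0$. Then $\widetilde W^r_d(\Gamma)$ meets every affine subspace of $V$ of dimension $c$.
\end{proposition}

\begin{proof}
If $\rho=0$, the claim is that the locus is non-empty, which is Theorem \ref{thm:lefschetz} for $k=0$. If $c=0$, the locus is the whole torus by Riemann-Roch. Assume therefore that $c$ and $\rho$ are positive.

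Fix a Euclidean structure on $V$, and write $V=L\times N$, where $L$ is the direction of the given subspace and $N=L^\perp$. Let $\pi\colon V\to N$ be the projection, so that the subspace is a fiber $\pi^{-1}(y_0)$. Orient $N$ and let $\omega$ be the pullback of its volume form. This form defines a non-zero class in $H^\rho(V/\Lambda,\R)$. By Theorem \ref{thm:lefschetz}, there is a real simplicial $\rho$-cycle $z$ on $W^r_d(\Gamma)$ with $\int_z\omega=\vol(V/\Lambda)$. Let $\tilde z$ be its periodic lift to $V$.

Let $B_R\subset L$ be the ball of radius $R$ about the origin, and $Q\subset N$ the ball of radius $S$ about $y_0$. The chain $\tilde z$ is the sum of the $\Lambda$-translates of a finite chain. Counting the translates that lie in $B_R\times Q$, and those that meet its boundary, gives
\[
\int_{\tilde z\cap(B_R\times Q)}\omega=\vol(B_R)\vol(Q)\bigl(1+O(R^{-1}+S^{-1})\bigr).
\]
Fix $S$ so large that the last factor exceeds $1/2$ for all large $R$. From now on, implied constants may depend on $S$.

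Let $z_R$ be the sum of the terms of $\tilde z$ whose simplices meet $B_R\times Q$. For general $y\in N$, let $m_R(y)$ be the multiplicity at $y$ of the $\rho$-chain $\pi_*z_R$. Only $O(R^{c-1})$ simplices lie within a bounded distance of $\partial B_R\times Q$. Therefore
\[
\int_Q m_R=\int_{z_R\cap(L\times Q)}\omega\geq\tfrac12\vol(B_R)\vol(Q)-O(R^{c-1}).
\]
Thus the mean of $m_R$ on $Q$ is at least a positive multiple of $R^c$ for large $R$.

The function $m_R$ changes only across the projections of the faces occurring in $\partial z_R$, and each face contributes a bounded amount. If a face meets $B_R\times Q$, then all the simplices containing it are included in $z_R$, so its coefficient in $\partial z_R$ is zero. It follows that every face of $\partial z_R$ that meets $L\times Q$ lies within a bounded distance of $\partial B_R\times Q$. There are $O(R^{c-1})$ such faces, and a general segment in $Q$ crosses the projection of each at most once. Hence any two general values of $m_R$ on $Q$ differ by $O(R^{c-1})$.

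For large $R$, we conclude that $m_R$ is positive at every general point of $Q$. The projection of the support of $z_R$ is compact, so it contains all of $Q$, and in particular $y_0$.
\end{proof}

If $F$ is a set of edges whose removal leaves $G$ connected, then $F$ avoids some spanning tree. The vectors $e^*$ with $e\in F$ are therefore linearly independent, and we may apply the proposition to their span.

\begin{corollary}\label{cor:edges}
Let $\Gamma$ be a metric graph with $\rho\geq0$, and let $F$ be a set of $c$ edges whose removal leaves it connected. For every divisor $D$ of degree $d$, there are integers $n_e$ and points $x_e\in e$ such that
\[
D+\sum_{e\in F}\bigl(x_e-e^-+n_e(e^+-e^-)\bigr)
\]
has rank at least $r$.
\end{corollary}

\begin{proof}
Let $\xi\in V$ represent $D$. By Proposition \ref{prop:affine}, some point $\xi+\sum_{e\in F}t_ee^*$ lies in $\widetilde W^r_d(\Gamma)$. Write $t_e=n_e\ell(e)+s_e$ with $0\leq s_e<\ell(e)$, and take $x_e$ at distance $s_e$ from $e^-$ along $e$.
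\end{proof}

\begin{remark}
These results are sharp. On a generic chain of loops, $W^r_d$ has dimension exactly $\rho$ \cite{CDPR}. It then has no homology in higher degrees, and its preimage misses a general affine subspace of dimension less than $c$.
\end{remark}

\section{The existence conjecture for finite graphs}\label{sec:finite}

In this section, $G$ is a connected loopless graph and $\Gamma$ is the metric graph obtained by giving each edge length one. Divisors on $G$ are represented by the points of the lattice $M=H^1(G,\Z)$, and divisors on $G^{(k)}$ by the points of $\frac1kM$. The rank of a divisor on $G^{(k)}$ equals its rank on $\Gamma$ \cite{HKN,Luo}. Our task is therefore to find points of $\widetilde W^r_d(\Gamma)$ with small denominators.

By a \emph{circuit} we mean an oriented simple cycle $C$ of $G$, regarded as an element of $H_1(G,\Z)$ with coefficients $C_e\in\{0,\pm1\}$. For $x\in V$, let
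\[
P(x)=\bigl\{y\in V\ \big|\ \lfloor x(C)\rfloor\leq y(C)\leq\lceil x(C)\rceil\text{ for every circuit }C\bigr\}.
\]
This is a polytope containing $x$. The next lemma is in the spirit of the decomposition of $\Pic_g(\Gamma)$ into parallelotopes in \cite{ABKS}.

\begin{lemma}\label{lem:cell}
If $x\in\widetilde W^r_d(\Gamma)$, then $P(x)\subseteq\widetilde W^r_d(\Gamma)$.
\end{lemma}

\begin{proof}
We have $P(x+z)=P(x)+z$ for $z\in M$, and $\Lambda\subseteq M$. By \eqref{eq:zonotope} and \eqref{eq:intersection}, it suffices to show that a polytope $A=\sum_e[0,n_e]e^*$, with $n_e\in\Z_{\geq0}$, contains $P(x)$ whenever it contains $x$.

Represent $y\in V$ by a cochain $(y_e)$. Then $y\in A$ if and only if there is a real function $u$ on the vertices such that
\[
0\leq y_e+u(e^+)-u(e^-)\leq n_e
\]
for every $e$. Replace each edge by an arc from $e^-$ to $e^+$ of weight $n_e-y_e$ and an opposite arc of weight $y_e$. The system is solvable exactly when this digraph has no directed cycle of negative weight. The two arcs of a single edge have total weight $n_e\geq0$, so the condition is that
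\[
y(C)\leq\sum_{e\,:\,C_e=1}n_e
\]
for every circuit $C$. The right-hand sides are integers. Hence, if these inequalities hold at $x$, they hold throughout $P(x)$.
\end{proof}

For a set $F$ of edges, let $A_F$ be the matrix $(C_e)$ with rows indexed by the circuits of $G$ and columns indexed by $F$.

\begin{theorem}\label{thm:subdivision}
Suppose that $\rho\geq0$, and let $F$ be a set of $c$ edges whose removal leaves $G$ connected. Then $G^{(k)}$ has a divisor of degree $d$ and rank at least $r$, where $k$ is the absolute value of some non-zero $c\times c$ minor of $A_F$. In particular, this holds for some $k\leq c^{c/2}$.
\end{theorem}

\begin{proof}
Such a set $F$ exists because $c\leq g$. If $c=0$, we take $k=1$ by Riemann-Roch. Otherwise, let $L$ be the span of the vectors $e^*$ for $e\in F$. Proposition \ref{prop:affine} provides a point $x\in L\cap\widetilde W^r_d(\Gamma)$. By Lemma \ref{lem:cell}, the non-empty polytope $P(x)\cap L$ is contained in $\widetilde W^r_d(\Gamma)$.

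Let $y=\sum_{e\in F}t_ee^*$ be a vertex of this polytope. It is determined by $c$ independent equations of the form
\[
\sum_{e\in F}C_et_e=m_C,
\]
with $C$ a circuit and $m_C\in\Z$. Let $k$ be the absolute value of their determinant. Cramer's rule gives $y\in\frac1kM$, and Hadamard's inequality gives $k\leq c^{c/2}$.
\end{proof}

Since $F$ is ours to choose, we can try to make all the minors of $A_F$ equal to $0$ or $\pm1$. For a block $B$ of $G$, let $\Delta(B)$ be the largest valence of a vertex within $B$, and set
\[
u(G)=\sum_B\bigl(\Delta(B)-1\bigr).
\]

\begin{theorem}\label{thm:vertex}
If $(r+1)(g-d+r)\leq u(G)$, then $G$ has a divisor of degree $d$ and rank at least $r$. In particular, this is the case whenever $b_1(G-v)\leq\rho$ for some vertex $v$.
\end{theorem}

\begin{proof}
In each block $B$, choose a vertex $v_B$ of valence $\Delta(B)$. Select all but one of the edges of $B$ at $v_B$, and orient them away from $v_B$. Since $B-v_B$ is connected, removing the selected edges leaves every block connected, and hence leaves $G$ connected. Thus $u(G)\leq g$, and $\rho\geq0$. Let $F$ consist of any $c$ of the selected edges.

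A circuit lies in a single block $B$ and passes through $v_B$ at most once. Each row of $A_F$ therefore has at most one entry $1$ and at most one entry $-1$. Such a matrix is totally unimodular, so Theorem \ref{thm:subdivision} applies with $k=1$.

Finally, the components of $G-v$ correspond to the blocks containing $v$. Consequently,
\[
g-b_1(G-v)=\sum_{B\ni v}\bigl(\val_B(v)-1\bigr)\leq u(G).
\]
If $b_1(G-v)\leq\rho$, the left-hand side is at least $c$.
\end{proof}

\begin{example}
The number $u(G)$ is unchanged when edges are subdivided, uniformly or not.

If every block has a vertex lying on all of its cycles, then $u(G)=g$, and Baker's conjecture holds for $G$ in all ranks and degrees. This includes cacti and all subdivisions of cones over trees. For any subdivision of a wheel, $u(G)=g-1$, and the conjecture holds whenever $\rho\geq1$.

More generally, a $2$-connected graph with a vertex of valence $n+1$ has, for every $r$, a divisor of rank at least $r$ and degree
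\[
g+r-\Bigl\lfloor\frac n{r+1}\Bigr\rfloor,
\]
with no condition on the rest of the graph.
\end{example}

\section{The homological Brill-Noether dimension}\label{sec:dimension}

The dimension of $W^r_d(\Gamma)$ is not upper semicontinuous \cite{LPP}. We now show that this defect disappears if we count only the part of the locus that is visible in the cohomology of the Jacobian. Vertex weights are allowed again.

\begin{definition}
Let $\Gamma=(G,w,\ell)$ be a tropical curve. If $W^r_d(\Gamma)$ is empty, set $h^r_d(\Gamma)=-1$. Otherwise, set
\[
h^r_d(\Gamma)=|w|+\max\bigl\{k\ \big|\ H^k(\Pic_d(\Gamma),\Q)\to H^k(W^r_d(\Gamma),\Q)\text{ is non-zero}\bigr\}.
\]
We call this number the \emph{homological Brill-Noether dimension} of $\Gamma$.
\end{definition}

By the Riemann-Roch theorem for tropical curves \cite{AC}, the homeomorphism $[D]\mapsto[K_\Gamma-D]$ of Picard tori carries $W^r_d$ onto $W^{g-d+r-1}_{2g-2-d}$. Hence, for $g-d+r\geq1$, we have Serre duality in the form
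\[
h^r_d(\Gamma)=h^{g-d+r-1}_{2g-2-d}(\Gamma).
\]

\begin{theorem}\label{thm:usc}
The function $h^r_d$ is upper semicontinuous on the moduli space $M_g^{\mathrm{tr}}$ of tropical curves of genus $g$.
\end{theorem}

\begin{proof}
Let $\Gamma_i$ converge to $\Gamma'=(G',w',\ell')$, and suppose that $h^r_d(\Gamma_i)\geq n\geq0$ for all $i$. After passing to a subsequence, the curves $\Gamma_i$ have a common type $(G,w)$ and their edge lengths converge. The graph $G'$ is obtained by contracting the edges whose lengths tend to zero.

Use the period maps to identify each $\Pic_d(\Gamma_i)$ with $T=H_1(G,\R)/H_1(G,\Z)$, and $\Pic_d(\Gamma')$ with the corresponding torus $T'$. Contraction induces a surjective homomorphism $\pi\colon T\to T'$. Its kernel has dimension
\[
m=b_1(G)-b_1(G')=|w'|-|w|.
\]
Len proved that the universal Brill-Noether locus is closed \cite[Theorem 4.1]{Len}. In the present notation, if classes $\xi_i\in W^r_d(\Gamma_i)$ converge in $T$ to $\xi$, then $\pi(\xi)\in W^r_d(\Gamma')$. By compactness of $T$, the locus $W^r_d(\Gamma')$ is non-empty. Moreover, if $U$ is a neighbourhood that deformation retracts onto it, then $\pi(W^r_d(\Gamma_i))\subseteq U$ for large $i$. Fix such an $i$.

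Extend a basis of $\pi^*H^1(T',\Q)$ to a basis of $H^1(T,\Q)$ by adding $m$ elements. Some product of at least $n-|w|$ basis elements is non-zero on $W^r_d(\Gamma_i)$. Deleting the added elements from this product leaves a class $\pi^*\alpha$, of degree at least $n-|w|-m=n-|w'|$, which is still non-zero on $W^r_d(\Gamma_i)$. Then $\alpha$ is non-zero on $U$, and hence on $W^r_d(\Gamma')$. Therefore $h^r_d(\Gamma')\geq n$.
\end{proof}

We end with the corresponding specialization lemma. It applies to curves over a discretely valued field after passing to the completion of an algebraic closure.

\begin{theorem}\label{thm:specialization}
Let $X$ be a smooth projective curve over a field $K$ as in Section \ref{sec:valued}, with weighted skeleton $\Gamma$. Then
\[
\dim W^r_d(X)\leq h^r_d(\Gamma).
\]
\end{theorem}

\begin{proof}
Let $Y$ be an irreducible subvariety of $W^r_d(X)$ of dimension $k$. Since $\theta$ is ample, the degree of $\theta^k$ on $Y$ is a positive integer. Choose a prime $p$, different from the residue characteristic, that divides neither this degree nor the order of the torsion subgroup of $H^*(W^r_d(\Gamma),\Z)$. Fix a basis $\alpha_1,\dots,\alpha_t$ of $H^1(J(\Gamma),\Z)$, where $t=g-|w|$, and apply Lemma \ref{lem:transfer}(2) to its reduction modulo $p$.

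The class $\theta^k$ is non-zero in $H^{2k}_{\et}(Y,\F_p)$. By \eqref{eq:theta}, so is $\theta_S$ for some set $S$ of size $k$. Put $I=S\cap\{1,\dots,t\}$, so that $|I|\geq k-|w|$. The class $a_I=\beta(\alpha_I)$ divides $\theta_S$, and is therefore non-zero on $Y$.

By Lemma \ref{lem:transfer}(1), the restriction of $\alpha_I$ to $W^r_d(\Gamma)$ is non-zero modulo $p$. By the choice of $p$, it is not a torsion class, so it is non-zero with rational coefficients. Hence $h^r_d(\Gamma)\geq|w|+|I|\geq k$.
\end{proof}

\end{document}
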